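\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\vac}{\mathbf 1}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The Adamovi\'c--Per\v{s}e classification]{A short proof of the Adamovi\'c--Per\v{s}e classification for affine vertex operator algebras of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the classification, due to Adamovi\'c and Per\v{s}e, of irreducible modules in the category $\mathcal O$ for certain quotients of the universal affine vertex operator algebras $N_l(-1,0)$, $l\ge3$, and $N_2(n-2,0)$, $n\ge1$. For $l=2$, we obtain the classifying polynomial by applying the defining relation of Zhu's algebra to one monomial vector. For $l\ge3$, we use two quadratic identities and a representation by differential operators. The singular vectors are verified in full.
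\end{abstract}

\maketitle

\section{Introduction}

Let $\g=\mathfrak{sl}_{l+1}(\C)$, and let $N_l(k,0)$ be the corresponding universal affine vertex operator algebra of level $k$. A singular vector $v\in N_l(k,0)$ generates an ideal, and Zhu's algebra of the quotient is obtained from $U(\g)$ by imposing one relation $v'=0$ (cf. \cite{FZ,Z}). To classify the irreducible modules of this quotient in the category $\mathcal O$, one has to decide which irreducible highest weight $\g$--modules $V(\mu)$ are annihilated by $v'$.

D. Adamovi\'c and O. Per\v{s}e \cite{AP} solved this problem for two families. The algebras $V_{l,1}$, $l\ge3$, have level $-1$ and are defined by a quadratic singular vector from \cite{A}. The algebras $V_{2,n}$ have level $n-2$ and are defined by a singular vector of conformal weight $3n$ found in \cite{AP}. The classification at level $-1$ was later used to compute fusion rules \cite{AP2}. For subsequent work on maximal ideals and associated varieties in type $A$, see \cite{ArM,JS,Jin}.

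The proof in \cite{AP} follows the method of \cite{AM,MP}. One forms the module $R$ generated by $v'$ under the adjoint action and computes the Harish-Chandra projection of its zero-weight space $R_0$. For $l\ge3$, this takes two inductions on the rank, a branching rule and Weyl's dimension formula. For $l=2$, it takes several pages of reordering in $U(\g)$ and four successive binomial summations. The resulting polynomial can be recognized as the Parthasarathy--Ranga Rao--Varadarajan determinant of $V(3n\omega_2)$ (cf. \cite{PRV}, and \cite{KNV} for a general description of such projections), but we shall not use that theory. We know of no other published proof of the classification for $V_{2,n}$ with arbitrary $n$.

In this paper we prove both classifications by letting $v'$ itself act on $V(\mu)$. For $l=2$, the element $v'$ commutes with the Chevalley generators $e_1$, $e_2$ and $f_1$. It follows that $v'$ annihilates $V(\mu)$ as soon as it annihilates the single vector $f_2^{2n}f_1^nv_\mu$. On this vector every factor of $v'$ acts by a standard $\mathfrak{sl}_2$--formula, and the terms add up by the Chu--Vandermonde identity. The choice of this vector and the computation in Section \ref{sec-proof} are our main contribution.

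For $l\ge3$, we get necessary conditions on $\mu$ by applying $2\times2$ minors to quadratic monomials. We then realize every weight satisfying them in a module for the Weyl algebra. This realization is classical (cf. \cite{BBL,FF}), and its connection with these singular vectors was observed in \cite{A,AP2}.

The singular vectors and the classification statements below are those of \cite{A,AP}, but no result of these papers is assumed. From the theory of vertex operator algebras we need only Proposition \ref{zhu}.

We write $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$.

\section{Affine vertex operator algebras and Zhu's algebras}

This section fixes notation and reduces the problem to one weight space of a $\g$--module.

Let $\g=\n_-\oplus\h\oplus\n_+$ be a complex simple Lie algebra, with highest root $\theta$, dual Coxeter number $h^\vee$, and invariant form normalized by $(\theta,\theta)=2$. On a module of level $k$, the affine Lie algebra $\hat\g$ acts by operators $x(m)$, $x\in\g$, $m\in\Z$, satisfying
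\[
[x(m),y(j)]=[x,y](m+j)+m\,\delta_{m+j,0}\,(x,y)\,k .
\]
For $\mu\in\h^*$, let $V(\mu)$ be the irreducible $\g$--module with highest weight vector $v_\mu$ of weight $\mu$, and let $L(k,\mu)$ be the irreducible highest weight $\hat\g$--module of level $k$ with top level $V(\mu)$. For $k\ne-h^\vee$, let $N(k,0)$ be the universal affine vertex operator algebra, with vacuum $\vac$. A \emph{singular vector} in $N(k,0)$ is a non-zero homogeneous $\h$--weight vector annihilated by $\hat\n_+$.

Define the linear map $F:N(k,0)\to U(\g)$ by
\[
F(\vac)=1,\qquad F(x(-m-1)u)=(-1)^mF(u)\,x\quad(m\in\Z_+).
\]
It satisfies
\begin{equation}\label{equiv}
F(x(0)u)=[x,F(u)].
\end{equation}
We use Zhu's theory in the following standard form.

\begin{proposition}[\cite{FZ,Z}]\label{zhu}
Let $v\in N(k,0)$ be a singular vector, $V=N(k,0)/U(\hat\g)v$ and $v'=F(v)$.
\begin{enumerate}
\item Zhu's algebra $A(V)$ is the quotient of $U(\g)$ by the two-sided ideal $\langle v'\rangle$.
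\item The irreducible weak $V$--modules in the category $\mathcal O$ are exactly the modules $L(k,\mu)$ with $v'V(\mu)=0$.
\end{enumerate}
\end{proposition}

The next lemma is a variant of the usual zero-weight criterion (cf. \cite{AM,Jo,MP}).

\begin{lemma}\label{criterion}
Let $z\in U(\g)$ have weight $\lambda$ and commute with $\n_+$. If $z$ annihilates the weight space $V(\mu)_{\mu-\lambda}$, then $zV(\mu)=0$.
\end{lemma}
\noindent{\bf Proof:} The space $zV(\mu)$ is spanned by weight vectors and is stable under $\n_+$. If it is non-zero, a vector of maximal weight in it is annihilated by $\n_+$, and is therefore a non-zero multiple of $v_\mu$. But the subspace of weight $\mu$ in $zV(\mu)$ is $zV(\mu)_{\mu-\lambda}=0$. \qed

\section{The Lie algebra $\mathfrak{sl}_{l+1}$}

From now on $\g=\mathfrak{sl}_{l+1}(\C)$, and we write $N_l(k,0)$ for $N(k,0)$. In terms of the matrix units $E_{ij}$, put
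\[
e_i=E_{i,i+1},\quad f_i=E_{i+1,i},\quad e_\theta=E_{1,l+1},\quad f_\theta=E_{l+1,1},
\]
and $h_i=[e_i,f_i]$, $h_\theta=[e_\theta,f_\theta]$. The algebra $\hat\n_+$ is generated by the $e_i(0)$ and $f_\theta(1)$. Simple roots and fundamental weights are denoted by $\alpha_i$ and $\omega_i$, and we set $\mu_i=\mu(h_i)$. To compare our formulas with those of \cite{AP}, take $e_{\epsilon_i-\epsilon_j}=(-1)^{j-i-1}E_{ij}$ and $f_{\epsilon_i-\epsilon_j}=(-1)^{j-i-1}E_{ji}$ for $i<j$.

We use divided powers $X^{(m)}=X^m/m!$, with $X^{(m)}=0$ for $m<0$, and rising factorials $(c)_j=c(c+1)\cdots(c+j-1)$. If $[X,Y]$ commutes with $Y$, then
\begin{equation}\label{leibniz}
[X,Y^{(m)}]=Y^{(m-1)}[X,Y].
\end{equation}
If a vector $w$ in a $\g$--module satisfies $e_iw=0$ and $h_iw=cw$, then
\begin{equation}\label{sl2}
e_i^{\,j}f_i^{(m)}w=(c-m+1)_j\,f_i^{(m-j)}w .
\end{equation}

\section{Singular vectors in $N_l(-1,0)$ and $N_2(n-2,0)$}

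We begin by checking that the two families of vectors are singular.

\begin{proposition}[\cite{A}]
For $l\ge3$, the vector
\[
v_{l,1}=E_{1,l+1}(-1)E_{2,l}(-1)\vac-E_{2,l+1}(-1)E_{1,l}(-1)\vac
\]
is singular in $N_l(-1,0)$.
\end{proposition}
\noindent{\bf Proof:} This is a $2\times2$ minor with commuting entries, and it is non-zero by the PBW theorem. The operators $e_1(0)$ and $e_l(0)$ turn it into minors with a repeated row and a repeated column, respectively. The other $e_i(0)$ commute with all four entries. At level $k$, the operator $f_\theta(1)$ sends the two monomials to $kE_{2,l}(-1)\vac$ and $-E_{2,l}(-1)\vac$, which agree for $k=-1$. \qed

\begin{theorem}[\cite{AP}]\label{singular}
For $n\in\N$, the vector
\[
v_{2,n}=\sum_{t=0}^{2n}(-1)^te_\theta(-1)^te_2(-1)^{2n-t}f_1(0)^{(t)}e_1(-1)^n\vac
\]
is singular in $N_2(n-2,0)$. It has conformal weight $3n$ and $\h$--weight $n\alpha_1+2n\alpha_2=3n\omega_2$, and $f_1(0)v_{2,n}=0$.
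\end{theorem}
\noindent{\bf Proof:} The weights can be read off from the formula. Put $a=e_\theta(-1)$ and $b=e_2(-1)$; these operators commute. The term with $t=0$ is a PBW monomial not involving $a$, and the other terms lie in the image of $a$. Hence $v_{2,n}\ne0$.

Write $s=2n-t$ and
\[
u_t=f_1(0)^{(t)}e_1(-1)^n\vac,\qquad \bar u_t=f_1(0)^{(t)}e_1(-1)^{n-1}\vac .
\]
Since $(\ad f_1)^3e_1=0$, we have $u_{2n+1}=\bar u_{2n}=0$. We claim that
\begin{align}
f_1(0)\,a^tb^su_t&=t\,a^{t-1}b^{s+1}u_t+(t+1)\,a^tb^su_{t+1},\label{t1}\\
e_2(0)\,a^tb^su_t&=-n\,a^tb^{s+1}\bar u_{t-1}-n\,a^{t+1}b^s\bar u_t,\label{t2}\\
f_\theta(1)\,a^tb^su_t&=-t(s+1)\,a^{t-1}b^su_t-(t+1)s\,a^tb^{s-1}u_{t+1}.\label{t3}
\end{align}

Relation \eqref{t1} follows from $[f_1(0),a]=b$ and $[f_1(0),b]=0$. For \eqref{t2}, note that $e_2(0)$ commutes with $a$, $b$ and $f_1(0)$, so that
\[
e_2(0)u_t=-nf_1(0)^{(t)}a\,e_1(-1)^{n-1}\vac=-n(b\bar u_{t-1}+a\bar u_t).
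\]
For \eqref{t3}, note that $f_\theta(1)$ commutes with $f_1(0)$, while $[f_\theta(1),e_1(-1)]=f_2(0)$ commutes with $e_1(-1)$ and annihilates $\vac$. Thus $f_\theta(1)u_t=0$. The commutator $[f_\theta(1),b]=-f_1(0)$ gives the second term of \eqref{t3}. The commutator $[f_\theta(1),a]=n-2-h_\theta(0)$ acts on $a^jb^su_t$ by $t-s-2-2j$. The sum of these numbers over $0\le j<t$ is $-t(s+1)$, which gives the first term.

In each of \eqref{t1}--\eqref{t3}, the second term for $t$ equals the first term for $t+1$. The first term vanishes for $t=0$, and the second for $t=2n$. So the alternating sums telescope, and $f_1(0)$, $e_2(0)$, $f_\theta(1)$ annihilate $v_{2,n}$. Finally, $v_{2,n}$ lies in a finite-dimensional $\g$--module and is annihilated by $f_1(0)$ and $h_1(0)$, hence also by $e_1(0)$. \qed

\medskip
Let $V_{l,1}$ $(l\ge3)$ and $V_{2,n}$ be the quotients of $N_l(-1,0)$ and $N_2(n-2,0)$ by the ideals which these vectors generate.

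\section{Modules for the vertex operator algebras $V_{l,1}$ of level $-1$, for $l\ge3$}

For distinct indices $p,q,r,s$, put
\[
D(p,q;r,s)=E_{pr}E_{qs}-E_{qr}E_{ps}\in U(\g).
\]
By Proposition \ref{zhu},
\[
A(V_{l,1})\cong U(\g)/\langle v'_{l,1}\rangle,\qquad v'_{l,1}=D(1,2;l+1,l).
\]
With the convention $\omega_0=\omega_{l+1}=0$, let
\[
S_l=\{\,\xi\omega_i+(-1-\xi)\omega_{i+1}\mid \xi\in\C,\ 0\le i\le l\,\}.
\]
The values $i=0$ and $i=l$ give the lines $\C\omega_1$ and $\C\omega_l$.

\begin{lemma}\label{necessary}
If $v'_{l,1}V(\mu)=0$, then $\mu\in S_l$.
\end{lemma}
\noindent{\bf Proof:} A two-sided ideal of $U(\g)$ is stable under inner automorphisms of $\g$, and in particular under conjugation by permutation matrices. So every $D(p,q;r,s)$ annihilates $V(\mu)$.

Let $j\ge i+2$. The vector $E_{i,j+1}f_if_jv_\mu$ vanishes, since its weight exceeds $\mu$. Hence
\begin{equation}\label{eq-far}
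0=D(i,j;i+1,j+1)f_if_jv_\mu=e_ie_jf_if_jv_\mu=\mu_i\mu_jv_\mu .
\end{equation}

Next let $2\le j\le l-1$, $(p,q,r,s)=(j-1,j,j+1,j+2)$ and $w=E_{sp}E_{rq}v_\mu$. Since $E_{qr}$ commutes with $E_{ps}$ and $E_{sp}$,
\[
E_{qr}E_{ps}w=\mu_j(\mu_{j-1}+\mu_j+\mu_{j+1})v_\mu .
\]
Since $E_{qs}$ and $E_{pr}$ annihilate $E_{rq}v_\mu$,
\[
E_{pr}E_{qs}w=E_{pr}E_{qp}E_{rq}v_\mu=-E_{qr}E_{rq}v_\mu=-\mu_jv_\mu .
\]
Thus $D(p,q;r,s)w=0$ gives
\begin{equation}\label{eq-near}
\mu_j(\mu_{j-1}+\mu_j+\mu_{j+1}+1)=0 .
\end{equation}

By \eqref{eq-far}, $\mu=\mu_i\omega_i+\mu_{i+1}\omega_{i+1}$ for some $1\le i<l$. If $\mu$ is not a multiple of $\omega_1$ or of $\omega_l$, then $\mu_j\ne0$ for some $j\in\{i,i+1\}$ with $2\le j\le l-1$, and \eqref{eq-near} gives $\mu_i+\mu_{i+1}=-1$. \qed

\begin{lemma}\label{sufficient}
If $\mu\in S_l$, then $v'_{l,1}V(\mu)=0$.
\end{lemma}
\noindent{\bf Proof:} Let $\mu=\xi\omega_i+(-1-\xi)\omega_{i+1}$ and $w=x_{i+1}^{-1-\xi}$. On the space $\C[x_1^{\pm1},\dots,x_{l+1}^{\pm1}]\,w$ define the operators
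\[
(a_j,a_j^*)=(-\partial_j,x_j)\quad(j\le i),\qquad
(a_j,a_j^*)=(x_j,\partial_j)\quad(j>i).
\]
Their only non-trivial commutators are $[a_j^*,a_j]=1$, so $E_{jm}\mapsto a_ja_m^*$ is a representation of $\mathfrak{gl}_{l+1}$. Both monomials of $v'_{l,1}$ act as $a_1a_2a_l^*a_{l+1}^*$, so $v'_{l,1}$ acts as zero.

We have $a_jw=0$ for $j\le i$ and $a_m^*w=0$ for $m\ge i+2$. Hence $E_{jm}w=0$ whenever $j<m$. The eigenvalue of $E_{jj}$ on $w$ is $-1$ for $j\le i$, is $-1-\xi$ for $j=i+1$, and is $0$ otherwise. So $w$ is a highest weight vector of weight $\mu$, and $V(\mu)$ is a quotient of $U(\g)w$. \qed

\medskip
The two lemmas and Proposition \ref{zhu} give the first classification:

\begin{theorem}[\cite{AP}]\label{main-l}
Let $l\ge3$. The irreducible $A(V_{l,1})$--modules in the category $\mathcal O$ are exactly the $V(\mu)$ with $\mu\in S_l$. The irreducible weak $V_{l,1}$--modules in the category $\mathcal O$ are exactly the $L(-1,\mu)$ with $\mu\in S_l$.
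\end{theorem}

\section{Modules for the vertex operator algebras $V_{2,n}$ of level $n-2$, for $n\in\N$}

Now let $\g=\mathfrak{sl}_3(\C)$. By Proposition \ref{zhu}, $A(V_{2,n})\cong U(\g)/\langle v'_{2,n}\rangle$, where
\begin{equation}\label{vprime}
v'_{2,n}=\sum_{t=0}^{2n}\frac{(-1)^t}{t!}\,(\ad f_1)^t(e_1^n)\;e_2^{2n-t}\;e_\theta^t .
\end{equation}
By Theorem \ref{singular} and \eqref{equiv}, this element has weight $\lambda=n\alpha_1+2n\alpha_2$ and commutes with $\n_+$ and $f_1$. Put
\[
P_n(\mu)=(\mu_1-n+1)_n\,(\mu_2-n+1)_n\,(\mu_1+\mu_2-n+2)_n .
\]
We need one identity, whose proof is given in Section \ref{sec-proof}.

\begin{lemma}\label{key}
For every $\mu\in\h^*$,
\[
v'_{2,n}\,f_2^{(2n)}f_1^{(n)}v_\mu=P_n(\mu)\,v_\mu .
\]
\end{lemma}

\begin{proposition}\label{zeros}
$V(\mu)$ is an $A(V_{2,n})$--module if and only if $P_n(\mu)=0$.
\end{proposition}
\noindent{\bf Proof:} Necessity follows from Lemma \ref{key}. Conversely, let $P_n(\mu)=0$. By the PBW theorem, $V(\mu)_{\mu-\lambda}$ is spanned by the vectors
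\[
y_j=f_1^{(j)}f_2^{(n+j)}f_\theta^{(n-j)}v_\mu,\qquad 0\le j\le n .
\]
Since $v'_{2,n}$ commutes with $f_1$, the vector $v'_{2,n}y_j$ lies in $f_1V(\mu)_{\mu+\alpha_1}=0$ for $j>0$. Since $[f_2,f_1]=f_\theta$ is central in $\n_-$, repeated use of \eqref{leibniz} gives
\[
f_2^{(2n)}f_1^{(n)}v_\mu=y_0+y_1+\dots+y_n .
\]
So $v'_{2,n}y_0=P_n(\mu)v_\mu=0$ as well, and Lemma \ref{criterion} shows that $v'_{2,n}V(\mu)=0$. \qed

\medskip
The polynomial $P_n$ vanishes exactly when one of the numbers $\mu_1$, $\mu_2$, $\mu_1+\mu_2+1$ belongs to $\{0,1,\dots,n-1\}$. Proposition \ref{zhu} now gives the second classification:

\begin{theorem}[\cite{AP}]\label{main-2}
Let $n\in\N$. The irreducible weak $V_{2,n}$--modules in the category $\mathcal O$ are exactly the modules $L(n-2,\mu)$ with $\mu$ of the form
\[
\xi\omega_1+m\omega_2,\qquad m\omega_1+\xi\omega_2\qquad\text{or}\qquad \xi\omega_1+(m-1-\xi)\omega_2,
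\]
where $\xi\in\C$ and $m\in\{0,1,\dots,n-1\}$.
\end{theorem}

Two further results of \cite{AP} follow at once.

\begin{corollary}
For $l\ge2$, the irreducible finite-dimensional $A(V_{l,1})$--modules are $V(m\omega_1)$ and $V(m\omega_l)$, $m\in\Z_+$. All their weight multiplicities equal one.
\end{corollary}
\noindent{\bf Proof:} Select the dominant integral weights in Theorem \ref{main-l} and, for $n=1$, in Proposition \ref{zeros}. The resulting modules are the symmetric powers of $\C^{l+1}$ and their duals. \qed

\medskip
Let $\Psi$ be the automorphism of $N_2(n-2,0)$ induced by $e_1\leftrightarrow e_2$, $f_1\leftrightarrow f_2$.

\begin{corollary}
The vectors $v_{2,n}$ and $\Psi(v_{2,n})$ are linearly independent singular vectors of conformal weight $3n$. The quotient $\widetilde V_{2,n}$ defined by $\Psi(v_{2,n})$ is isomorphic to $V_{2,n}$, and Theorem \ref{main-2} holds for $\widetilde V_{2,n}$ with the same list.
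\end{corollary}
\noindent{\bf Proof:} The diagram automorphism preserves $\hat\n_+$ and interchanges $\omega_1$ and $\omega_2$. Thus $\Psi(v_{2,n})$ is singular of weight $3n\omega_1\ne3n\omega_2$, and $\Psi$ induces an isomorphism of the quotients. The list is unchanged because $P_n$ is symmetric in $\mu_1$ and $\mu_2$. \qed

\section{Proof of Lemma \ref{key}}\label{sec-proof}

Put $w_j=f_1^{(j)}v_\mu$. For weight reasons $e_2w_j=e_\theta w_j=0$, and $h_2w_j=(\mu_2+j)w_j$. We apply the three factors of the $t$-th term of \eqref{vprime} to $f_2^{(2n)}w_n$, from right to left.

Since $[e_\theta,f_2]=e_1$ commutes with $f_2$, relations \eqref{leibniz} and \eqref{sl2} give $e_\theta f_2^{(m)}w_j=(\mu_1-j+1)f_2^{(m-1)}w_{j-1}$. Therefore
\begin{equation}\label{s1}
e_\theta^t\,f_2^{(2n)}w_n=(\mu_1-n+1)_t\,f_2^{(2n-t)}w_{n-t}.
\end{equation}
This vanishes for $t>n$, so let $t\le n$. By \eqref{sl2},
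\begin{equation}\label{s2}
\begin{split}
e_2^{2n-t}f_2^{(2n-t)}w_{n-t}&=(\mu_2-n+1)_{2n-t}\,w_{n-t}\\
&=(\mu_2-n+1)_n\,(\mu_2+1)_{n-t}\,w_{n-t}.
\end{split}
\end{equation}
Finally, $(\ad f_1)^t(e_1^n)\in(-1)^te_1^nf_1^t+f_1U(\g)$, and $f_1V(\mu)$ contains no non-zero vector of weight $\mu$. Hence
\begin{equation}\label{s3}
\frac{(-1)^t}{t!}(\ad f_1)^t(e_1^n)\,w_{n-t}
=e_1^nf_1^{(t)}w_{n-t}=\binom nt(\mu_1-n+1)_n\,v_\mu .
\end{equation}
By \eqref{s1}--\eqref{s3}, the vector $v'_{2,n}f_2^{(2n)}w_n$ equals
\[
(\mu_1-n+1)_n\,(\mu_2-n+1)_n\sum_{t=0}^n\binom nt(\mu_1-n+1)_t\,(\mu_2+1)_{n-t}\;v_\mu .
\]
The Chu--Vandermonde identity $\sum_t\binom nt(x)_t(y)_{n-t}=(x+y)_n$ shows that the sum is $(\mu_1+\mu_2-n+2)_n$. \qed

\section{Conclusions}

We recovered the classifications of \cite{AP} for all the algebras $V_{l,1}$, $V_{2,n}$ and $\widetilde V_{2,n}$ without studying the adjoint module $R$ or its zero-weight space. Apart from Zhu's theory, the tools were basic highest weight theory, $\mathfrak{sl}_2$--calculations, the Weyl algebra and one binomial identity.

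The computation for $l=2$ also shows where the three families of lines in Theorem \ref{main-2} come from. Two of them are the zeros of the $\mathfrak{sl}_2$--factors attached to the simple roots in \eqref{s2} and \eqref{s3}. The third, attached to $\theta$, is the zero set of the Chu--Vandermonde sum.

\end{document}
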